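# A short proof of Galvin's theorem on homomorphisms from the Hamming cube to ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galvin proved that there are asymptotically $2e\cdot 2^{2^{d-1}}$ normalized homomorphisms from the $d$-dimensional cube to $\mathbb Z$, and found how many take three, four and five values. We give a short, self-contained proof of the full theorem. It uses a median, one random sample and Hölder's inequality. It needs no entropy, container algorithm or cluster expansion.

## 1. Introduction

Let $Q_d$ be the Hamming cube on $V=\{0,1\}^d$. A *homomorphism* is a map $f:V\to\mathbb Z$ with $|f(u)-f(v)|=1$ on every edge $uv$. Let $\mathcal F$ be the set of homomorphisms with $f(\underline 0)=0$, and let $\mathcal F_i$ consist of those taking exactly $i$ values. Throughout, put
$$M=2^{d-1},\qquad \varepsilon=d^2\,2^{-d}.$$

**Theorem 1.** As $d\to\infty$,
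$$
\begin{aligned}
|\mathcal F|&=(2e+O(\varepsilon))\,2^M, &
|\mathcal F_3|&=(2+O(\varepsilon))\,2^M,\\
|\mathcal F_4|&=(4\sqrt e-4+O(\varepsilon))\,2^M,\qquad &
|\mathcal F_5|&=(2e-4\sqrt e+2+O(\varepsilon))\,2^M.
\end{aligned}
$$

This is the main theorem of Galvin [4], where the error is stated as $e^{-\Omega(d)}$. It implies that a uniformly random member of $\mathcal F$ takes more than five values with probability $O(\varepsilon)$.

### Previous proofs

Benjamini, Häggström and Mossel [1] conjectured that a random $f\in\mathcal F$ takes $o(d)$ values. Kahn [8] proved by an entropy argument that it takes $O(1)$ values, and Peled [12] later extended this flatness to high-dimensional tori.

Galvin's proof starts from Kahn's main lemma. It then develops a version of Sapozhenko's container method [15], based on "approximating quadruples". It also uses the Lovász–Stein covering theorem and the Körner–Wei isoperimetric theorem.

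Jenssen and Keevash [7] proved far more general results by combining entropy, containers and the cluster expansion. Their results include a finer expansion of $|\mathcal F|$. Park [11] surveys these methods.

Most recently, Dong and Park [3] proved the five-value bound for the middle layers of the cube without Kahn's lemma. They note that their method applies to the full cube and can be extended to give the distribution of the range, but they do not carry out that extension. Their proof keeps Galvin's approximating quadruples and reconstruction lemma, and adds a "merge" operation.

### What is new

The contribution is the proof. It removes both of the heavy ingredients, Kahn's lemma and the Sapozhenko–Galvin container lemma, and quotes no result from the literature.

| In Galvin's proof | Here |
|---|---|
| Kahn's entropy lemma and the reduction to mostly constant functions | A median level, which every homomorphism has (Lemma 4) |
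| Covering approximations, refined by an algorithm into approximating quadruples | A maximal packing and one random sample (Lemma 8) |
| Four-case reconstruction and sums over nested level sets | A direct count and Hölder's inequality, each treating all levels at once (Lemmas 6 and 7) |
| The Körner–Wei theorem | A short induction (Lemma 3) |

The main idea is to use a sparse sample of the even vertices to guess which values occur around each odd vertex. If the guess has few errors, we can afford to list them, and the remaining count is easy. If it has many errors, we gain from them. Each error removes the free choice of value at an odd vertex, and Hölder's inequality shows that the even vertices recover at most half of that loss.

Several ingredients have precedents.

- Closures, linked sets and the idea of encoding a large defect by a small set come from the work of Korshunov and Sapozhenko [10, 15]; see also [5]. Summing out one parity class is as in [3, 4].
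- Peled, Samotij and Yehudayoff [13] assign a phase deterministically to every homomorphism on a strong expander.
- Random sampling appears in [15], and sparse exposure of a configuration is used by Hadas and Peled [6].
- Lemma 7 plays the role that entropy estimates play in [7, 9, 14].
- Lemma 3 is a standard weak form of Harper's inequality. For inductive proofs of this kind see [2].

## 2. Notation and two standard lemmas

We assume throughout that $d$ is large. Let $\mathcal E$ and $\mathcal O$ be the even and odd parity classes of $V$, each of size $M$. Write $N(v)$ for the set of neighbours of $v$, and $N(A)=\bigcup_{v\in A}N(v)$. By regularity, $|N(A)|\ge|A|$.

For $A$ contained in a parity class, its *closure* is
$$[A]=\{u\in V: N(u)\subseteq N(A)\}.$$
The closure contains $A$, lies in the same class, and satisfies $N([A])=N(A)$. Call $A$ *small* if $|[A]|\le M/2$. Subsets of small sets are small.

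A nonempty set is *$r$-linked* if joining its vertices at distance at most $r$ gives a connected graph.

**Lemma 2.** There are at most $2^d(d+1)^{2rn}$ $r$-linked sets with at most $n$ vertices.

*Proof.* By going round a spanning tree, we can write such a set as the set of positions of a walk with $2\lfloor n\rfloor$ steps, each of length between $0$ and $r$. There are $2^d$ starting points and at most $(d+1)^r$ choices for each step. ∎

**Lemma 3.** If $A$ is small and $g=|N(A)|$, then $g-|[A]|\ge g/(3\sqrt d)$.

*Proof.* For $D\subseteq\{0,1\}^n$ let $\partial D=N(D)\setminus D$. Let $\alpha$ and $\beta$ be the densities of $D$ and $\partial D$, and put $s=\alpha(1-\alpha)\le 1/4$. We show by induction that $\beta\ge s/\sqrt n$. This is clear for $n=1$.

For $n\ge2$, split the cube into two half-cubes, in which $D$ has densities $\alpha\pm\eta$ with $\eta\ge0$. The matching between the halves gives $\beta\ge\eta$. So we may assume $\eta<s/\sqrt n$, and hence $\eta^2\le s/(4n)$. Induction in the two halves now gives
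$$\beta\ \ge\ \frac{s-\eta^2}{\sqrt{n-1}}\ \ge\ \frac{s\,(1-1/(4n))}{\sqrt{n-1}}\ \ge\ \frac{s}{\sqrt n}.$$

Deleting the last coordinate maps each parity class of $Q_d$ bijectively onto $\{0,1\}^{d-1}$. If $D$ is the image of $[A]$, then $D\cup\partial D$ is the image of $N([A])=N(A)$. Thus $g=|D|+|\partial D|$ and $g-|[A]|=|\partial D|$. Since $D$ has density at most $1/2$, we have $|D|\le 2\sqrt d\,|\partial D|$, so $g\le3\sqrt d\,|\partial D|$. ∎

## 3. The upper bound: reduction to hills

Call $h:\mathcal E\to\mathbb Z$ *Lipschitz* if $|h(u)-h(u')|\le1$ whenever $u,u'$ are at distance $2$. For each $v\in\mathcal O$, the set $h(N(v))$ then consists of one integer or two consecutive integers. Define the *weight* of $h$ by
$$w(h)=\prod_{v\in\mathcal O}\frac1{|h(N(v))|}.$$

The function $2h$ extends to a homomorphism in exactly $2^Mw(h)$ ways. Indeed, the value at an odd vertex $v$ can be either of $2j\pm1$ if $h(N(v))=\{j\}$, and must be $2j+1$ if $h(N(v))=\{j,j+1\}$.

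Call a Lipschitz function $h$ *centred* if both $\{h>0\}$ and $\{h<0\}$ are small. We use the same terms for functions on $\mathcal O$.

**Lemma 4.** For every homomorphism $f$ there is an integer $t$ such that, on one of the two parity classes, $f-t=2h$ with $h$ centred.

*Proof.* For $t\in\mathbb Z$ put
$$A_t=f^{-1}(\{t+2,t+4,\dots\}),\qquad B_t=f^{-1}(\{t-2,t-4,\dots\}).$$
Both sets lie in the class on which $f\equiv t\pmod 2$. On that class $(f-t)/2$ is Lipschitz, so we need $A_t$ and $B_t$ both to be small.

The set $A_t$ is empty for large $t$ and is a whole class for very negative $t$. Let $t$ be least such that $A_t$ is small. Then $|[A_{t-1}]|>M/2$.

There is no edge between $A_{t-1}$ and $B_t$, because their values differ by at least $3$. Replacing a set by its closure does not change its neighbourhood. Doing this to each set in turn shows that there is no edge between $[A_{t-1}]$ and $[B_t]$. Hence $N([B_t])$ and $[A_{t-1}]$ are disjoint subsets of one class, and
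$$|[B_t]|\le|N([B_t])|\le M-|[A_{t-1}]|<M/2. \qquad ∎$$

A *hill* is a nonnegative Lipschitz function on $\mathcal E$ whose support is small and $2$-linked (in particular, nonempty). In Section 4 we prove the following.

**Proposition 5.** $\displaystyle\sum_{h\text{ a hill}}w(h)\le\frac12+O(\varepsilon)$.

To deduce the upper bound on $|\mathcal F|$, let $h:\mathcal E\to\mathbb Z$ be centred, and split its support into maximal $2$-linked sets. On each of them $h$ has constant sign, so each of them is small. Their neighbourhoods are disjoint. Restricting $|h|$ to these sets therefore gives distinct hills $h_i$ with
$$h=\sum_i\pm h_i,\qquad w(h)=\prod_iw(h_i).$$

A function $f\in\mathcal F$ is determined by any translate $f-t$. So Lemma 4, the symmetry between $\mathcal E$ and $\mathcal O$, and Proposition 5 give
$$
|\mathcal F|\le 2\cdot2^M\!\!\sum_{h\text{ centred on }\mathcal E}\!\!w(h)
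\le 2\cdot 2^M\prod_{h\text{ a hill}}\bigl(1+2w(h)\bigr)
\le(2e+O(\varepsilon))\,2^M. \tag{1}
$$

## 4. The total weight of the hills

For a hill $h$ we write $A$ for its support, and put $G=N(A)$ and $g=|G|$. A hill vanishes somewhere, so its values lie in $J=\{0,1,\dots,\lfloor d/2\rfloor\}$.

### 4.1 Profiles and sketches

The *profile* of a hill $h$ is the family of sets $(h(N(v)))_{v\in\mathcal O}$. It determines $G=\{v: h(N(v))\ne\{0\}\}$, and hence also $g$ and $[A]$.

**Lemma 6.** The hills with a given profile have total weight at most $2^{-g/(3\sqrt d)}$.

*Proof.* The profile determines $B=\{v\in G:|h(N(v))|=1\}$, and each of these hills has weight $2^{|B|-g}$.

Such a hill vanishes outside $[A]$. On $N(B)$ its values are nonzero and are determined by the profile; in particular $N(B)\subseteq[A]$. At every other vertex of $[A]$ the profile allows at most two values. So there are at most $2^{|[A]|-|N(B)|}\le2^{|[A]|-|B|}$ such hills. Their total weight is at most $2^{|[A]|-g}$, and Lemma 3 applies. ∎

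Put $\psi=d^{0.9}$. A value is *popular* at $v\in\mathcal O$ if $h$ takes it at least $\psi$ times on $N(v)$. Every $v$ has a popular value, since $d/2\ge\psi$.

A *sketch* of $h$ is a family $S=(S_v)_{v\in\mathcal O}$ in which each $S_v$ is a subset of $h(N(v))$ containing all values popular at $v$. An *error* of the sketch is a vertex $v$ with $S_v\ne h(N(v))$. At an error $v$ we have $|S_v|=1$ and $|h(N(v))|=2$, and fewer than $\psi$ neighbours $u$ of $v$ have $h(u)\notin S_v$. All errors lie in $G$.

**Lemma 7.** Fix $W\subseteq\mathcal E$, a family $S=(S_v)_{v\in\mathcal O}$ of nonempty subsets of $J$, and $k\ge0$. The hills supported in $W$ for which $S$ is a sketch with at least $k$ errors have total weight at most $2^{-k/2}e^{|W|/d^2}$.

*Proof.* Let $z=2^{-1/(2\psi)}$, so that $|J|z^d\le d\,2^{-d^{0.1}/2}\le d^{-2}$. For $v\in\mathcal O$ and $j\in J$, put $q_v(j)=1$ if $j\in S_v$, and $q_v(j)=z$ otherwise.

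Let $h$ be one of these hills, with $\ell\ge k$ errors. At most $\psi\ell$ edges $uv$, with $u\in\mathcal E$, have $h(u)\notin S_v$. Therefore
$$
w(h)\prod_{v\in\mathcal O}|S_v|=2^{-\ell}\le2^{-k/2}z^{\psi\ell}\le2^{-k/2}\prod_{u\in W}\prod_{v\in N(u)}q_v(h(u)).
$$

Sum the last double product over *all* functions $h:W\to J$. By Hölder's inequality with $d$ factors, the sum is
$$
\begin{aligned}
\prod_{u\in W}\sum_{j\in J}\prod_{v\in N(u)}q_v(j)
&\le\prod_{u\in W}\prod_{v\in N(u)}\Bigl(\sum_{j\in J}q_v(j)^d\Bigr)^{1/d}\\
&\le\prod_{u\in W}\prod_{v\in N(u)}\bigl(|S_v|+d^{-2}\bigr)^{1/d}
\ \le\ (1+d^{-2})^{|W|}\prod_{v\in\mathcal O}|S_v|.
\end{aligned}
$$
The last step holds because $|S_v|\ge1$ and each $v$ has at most $d$ neighbours in $W$. Cancelling $\prod_v|S_v|$ proves the lemma. ∎

### 4.2 Large hills

**Lemma 8.** Fix $g\ge d^2/6$ and put $k=g\,d^{-0.7}$. The hills with $|N(A)|=g$ have total weight at most $2^{-k/3}$.

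*Proof.* All hills in this proof have $|N(A)|=g$. Put $p=d^{-0.8}$ and $n=5pg$. Uniformly in $g$,
$$d=o(k),\qquad n\log d=o(k),\qquad k\log d=o(g/\sqrt d). \tag{2}$$

*Step 1: one sample for half of the weight.* Let $R\subseteq\mathcal E$ contain each vertex independently with probability $p$. For a hill $h$, let $U$ be the set of $v\in G$ at which some popular value is missing from $h(N(v)\cap R)$. For each $v\in G$,
$$\mathbb P(v\in U)\le2(1-p)^\psi\le2e^{-d^{0.1}}\le p.$$
Since $|A|\le g$, the expectation of $|A\cap R|+|U|$ is at most $2pg$.

Call $h$ *good* if $|A\cap R|+|U|\le4pg$. By Markov's inequality, each hill is good with probability at least $1/2$. So there is an $R$ for which the good hills carry at least half of the total weight. Fix this $R$ for the rest of the proof.

*Step 2: a short record.* For each good hill choose a maximal set $X\subseteq A$ whose vertices have pairwise disjoint neighbourhoods. Then $|X|\le g/d$. Every vertex of $A$ is within distance $2$ of $X$, and every vertex of $G$ is within distance $3$ of $X$. Since $A$ is $2$-linked, $X$ is $6$-linked, and so is every set between $X$ and $A\cup G$.

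The *record* of $h$ on such a set consists of the set itself, with the label $h(u)$ at each of its even vertices $u$ and the label $h(N(v))$ at each of its odd vertices $v$. A vertex has at most $d+1$ possible labels. By Lemma 2, the number of possible records with at most $m$ vertices is at most
$$2^d(d+1)^{13m}. \tag{3}$$

We use the record on
$$Y=X\cup(A\cap R)\cup U,\qquad |Y|\le g/d+4pg\le n.$$

*Step 3: reading the record.* Let $W$ be the set of even vertices within distance $2$ of $Y$. Then $A\subseteq W$ and $|W|\le d^2n$.

The record on $Y$ determines $W$ and $U=Y\cap\mathcal O$. It also determines $h$ on all of $R$, because $h$ vanishes on $R\setminus Y$. It therefore determines the sets
$$
S_v=\begin{cases}
h(N(v))&\text{if }v\in U,\\
h(N(v)\cap R)&\text{if }v\notin U\text{ and }N(v)\cap R\ne\emptyset,\\
\{0\}&\text{otherwise.}
\end{cases}\tag{4}
$$

These sets form a sketch of $h$. For $v\in U$ there is nothing to check. For $v\notin G$ we have $S_v=\{0\}=h(N(v))$. For $v\in G\setminus U$, the set $h(N(v)\cap R)$ contains every popular value, so it is nonempty and equals $S_v$.

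Let $L\subseteq G$ be the set of errors of this sketch.

*Step 4: many errors or few.* First consider the good hills with $|L|\ge k$. Group them by their record on $Y$, which determines $W$ and $S$. By (3), Lemma 7 and (2), their total weight is at most
$$2^d(d+1)^{13n}\cdot2^{-k/2}e^{n}=2^{-k/2+o(k)}.$$

Now consider the good hills with $|L|<k$. Group them by their record on $Y\cup L$, which has at most $n+k\le2k$ vertices. This record determines the exact profile of $h$: use (4) with $U\cup L$, the odd part of $Y\cup L$, in place of $U$. By (3), Lemma 6 and (2), their total weight is at most
$$2^d(d+1)^{26k}\cdot2^{-g/(3\sqrt d)}\le2^{-k}.$$

By Step 1, the total weight of all the hills is at most $2\bigl(2^{-k/2+o(k)}+2^{-k}\bigr)\le2^{-k/3}$. ∎

### 4.3 Proof of Proposition 5

Two vertices have at most two common neighbours. So any set of $a$ even vertices has at least $a(d-a+1)$ neighbours.

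If $|A|>d/4$, applying this to a subset of size $\lfloor d/4\rfloor$ gives $g\ge d^2/6$. There are at most $M$ values of $g$. By Lemma 8, these hills have total weight at most $M\,2^{-d^{1.3}/18}=O(\varepsilon)$.

Now suppose $a=|A|\le d/4$. Every $v\in G$ has a neighbour outside $A$, so $h(N(v))=\{0,1\}$. Hence $h$ is the indicator function of $A$, and $w(h)=2^{-g}\le2^{-a(d-a+1)}$. The contributions are as follows.

- The hills with $a=1$ contribute $M2^{-d}=1/2$.
- Those with $a=2$ contribute at most $Md^2\,2^{-(2d-2)}=O(\varepsilon)$.
- By Lemma 2, those with $3\le a\le d/4$ contribute at most
$$2^d\sum_{a\ge3}\bigl((d+1)^4\,2^{-3d/4}\bigr)^a=O\bigl(d^{12}2^{-5d/4}\bigr)=O(\varepsilon).$$

This proves Proposition 5, and with it the upper bound (1). ∎

## 5. The lower bounds and the end of the proof

We use the same construction as [4]. For $0\le m\le d$, choose a set $A$ of $m$ even vertices with pairwise disjoint neighbourhoods. Each chosen vertex excludes at most $d^2$ vertices, so the number of choices is at least
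$$\frac{(M-md^2)^m}{m!}\ge(1-2m^2\varepsilon)\frac{M^m}{m!}.$$

Give each vertex of $A$ the value $2$ or $-2$, and give the other even vertices the value $0$. This forces the values on $N(A)$. Give the remaining $M-md$ odd vertices values $\pm1$, using each sign more than $d$ times. The last condition excludes at most $2(M+1)^d$ of the $2^{M-md}$ assignments, a proportion $O(\varepsilon)$.

The resulting homomorphism takes

- three values if $m=0$;
- four values if $m\ge1$ and the signs on $A$ all agree, which gives $2$ sign patterns;
- five values for the other $2^m-2$ sign patterns with $m\ge1$.

Each of these functions is zero on all but at most $d$ vertices of $\mathcal E$, and differs from every constant on more than $d$ vertices of $\mathcal O$. So these functions, together with those obtained by exchanging the roles of $\mathcal E$ and $\mathcal O$, remain distinct when translated to vanish at $\underline0$.

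We have $M^m2^{M-md}=2^{M-m}$. The series $\sum_m m^2/m!$ converges, and $\sum_{m>d}1/m!=O(\varepsilon)$. Summing over $m$ therefore gives
$$
\begin{aligned}
2^{-M}|\mathcal F_3|&\ge2-O(\varepsilon),\\
2^{-M}|\mathcal F_4|&\ge2\sum_{m\ge1}\frac{2}{2^m\,m!}-O(\varepsilon)=4\sqrt e-4-O(\varepsilon),\\
2^{-M}|\mathcal F_5|&\ge2\sum_{m\ge1}\frac{2^m-2}{2^m\,m!}-O(\varepsilon)=2e-4\sqrt e+2-O(\varepsilon).
\end{aligned}
$$

The three constants add up to $2e$. On the other hand, (1) gives
$$|\mathcal F_3|+|\mathcal F_4|+|\mathcal F_5|\le|\mathcal F|\le(2e+O(\varepsilon))\,2^M.$$
So all four bounds are tight up to $O(\varepsilon)2^M$. This proves Theorem 1. ∎

## References

These are cited for context and credit only. The proof does not depend on them.

1. I. Benjamini, O. Häggström and E. Mossel, On random graph homomorphisms into ℤ, *J. Combin. Theory Ser. B* 78 (2000), 86–114.
2. D. Christofides, D. Ellis and P. Keevash, An approximate isoperimetric inequality for $r$-sets, arXiv:1203.3699.
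3. D. Dong and J. Park, Range of random ℤ-homomorphisms on weak expanders, arXiv:2604.03119 (2026).
4. D. Galvin, On homomorphisms from the Hamming cube to ℤ, *Israel J. Math.* 138 (2003), 189–213; arXiv:1206.3152.
5. D. Galvin, Independent sets in the discrete hypercube, arXiv:1901.01991.
6. D. Hadas and R. Peled, On the critical fugacity of the hard-core model on regular bipartite graphs, arXiv:2603.27144 (2026).
7. M. Jenssen and P. Keevash, Homomorphisms from the torus, *Adv. Math.* 430 (2023); arXiv:2009.08315.
8. J. Kahn, Range of cube-indexed random walk, *Israel J. Math.* 124 (2001), 189–201.
9. J. Kahn and J. Park, The number of 4-colorings of the Hamming cube, *Israel J. Math.* 236 (2020), 629–649.
10. A. D. Korshunov and A. A. Sapozhenko, The number of binary codes with distance 2, *Problemy Kibernet.* 40 (1983), 111–130.
11. J. Park, Asymptotic enumeration via graph containers and entropy, arXiv:2512.02995 (2025).
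12. R. Peled, High-dimensional Lipschitz functions are typically flat, *Ann. Probab.* 45 (2017); arXiv:1005.4636.
13. R. Peled, W. Samotij and A. Yehudayoff, Lipschitz functions on expanders are typically flat, *Combin. Probab. Comput.* 22 (2013); arXiv:1203.3930.
14. R. Peled and Y. Spinka, Rigidity of proper colorings of $\mathbb Z^d$, *Invent. Math.* 232 (2023), 79–162.
15. A. A. Sapozhenko, On the number of connected subsets with given cardinality of the boundary in bipartite graphs, *Metody Diskret. Analiz.* 45 (1987), 42–70.
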